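\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\StMod}{StMod}
\DeclareMathOperator{\stmod}{stmod}
\newcommand{\bA}{\mathbb A}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bU}{\mathbb U}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
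\newcommand{\cW}{\mathcal W}
\newcommand{\sD}{\mathsf D}
\newcommand{\ft}{\mathfrak t}
\newcommand{\bu}{\bullet}

\begin{document}

\title[Descent and realization of equivariant vector bundles]{Descent and realization of equivariant vector bundles for representations of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
E. Friedlander associated $\tau$-equivariant vector bundles on a large quasi-projective scheme to modules of constant Jordan type for a finite group $\tau$, and more generally for a finite group scheme $G\rtimes\tau$. We determine, up to Frobenius pull-back, exactly which equivariant bundles arise from the non-projective Jordan blocks. They are those which descend to a projective model of the support variety and on whose fibers the elements of order $p$ of the stabilizers act trivially. One power of Frobenius, depending only on the group scheme, suffices to realize all of them.

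For elementary abelian $p$-groups, Benson and Pevtsova showed that the first power of Frobenius is enough. We prove that no fixed power is enough for all finite groups. We also answer two questions of Friedlander about kernel bundles.
\end{abstract}

\maketitle

\section{Introduction}

Quillen's stratification theorem \cite{Q1} describes the spectrum of the mod $p$ cohomology of a finite group $\tau$ in terms of the elementary abelian $p$-subgroups $E\subset\tau$. Every $k\tau$-module has a support in this spectrum. For a non-projective module of constant Jordan type \cite{CFP} the support is everything, and one needs finer invariants. When $\tau=E$ has a chosen basis, the construction of Friedlander and Pevtsova \cite{FP3} gives vector bundles on the projective space of $J_E/J_E^2$, where $J_E\subset kE$ is the augmentation ideal. These are the kernels, images, and cokernels of the powers of a $p$-nilpotent operator. Benson and Pevtsova \cite{BP} introduced subquotients $\cF_i(M)$ of these bundles, of rank equal to the number of Jordan blocks of size $i$. They proved that the Frobenius pull-back of any bundle of rank $m$ on this projective space is $\cF_1(M)$ for a module $M$ of stable constant Jordan type $[1]^m$, that is, with $m$ blocks of size $1$ and all other blocks of size $p$.

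Friedlander \cite[3.16, 3.17, 7.8]{F} extended the construction of bundles to all finite groups $\tau$, and to semi-direct products $\cG=G\rtimes\tau$ with $G$ infinitesimal. His bundles are $\tau$-equivariant and live on a quasi-projective scheme $\bU$. This scheme maps to a projective scheme, $\varpi:\bU\to\bP Y$, and $\bP Y/\tau$ is homeomorphic to $\Proj H^\bu(\cG,k)$. For a finite group of $p$-rank $n$, the dimensions of $\bU$ and $\bP Y$ are $p^n-2$ and $n-1$. The construction leaves open whether the bundles come from $\bP Y$, and which bundles occur.

We settle both questions for the bundles $\cF_i(M)$, $i<p$, up to pull-back along the Frobenius map $F$. Call a $\tau$-equivariant bundle on $\bP Y$ \emph{admissible} if each element of order $p$ acts trivially on the fibers at its fixed points. Theorem \ref{thm:descent} associates to every module $M$ of constant Jordan type admissible bundles $\cV_i(M)$ with
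$$F^{\nu*}\cF_i(M)\ \simeq\ \varpi^*\cV_i(M),\qquad 1\le i<p,$$
where $\nu=\max(n-1,0)$ and $n$ is the $p$-rank of $\tau$. Our main result, Theorem \ref{thm:realize}, is the converse. There is an integer $e$, depending only on $\cG$, such that every admissible bundle $\cV$ of rank $m$ functorially determines a module $M(\cV)$ of stable constant Jordan type $[1]^m$ with
$$\cF_1(M(\cV))\ \simeq\ \varpi^*F^{e*}\cV .$$
Both isomorphisms are $\tau$-equivariant.

One would like to take $e=1$, as in \cite{BP}. Theorem \ref{thm:unbounded} shows that this is impossible: for every prime $p$, the exponent required is unbounded as $\tau$ ranges over finite groups, already for bundles of rank two. We do not determine the least $e$ for a given group.

Apart from \cite{BP}, the closest earlier results concern line bundles. Balmer, Benson, and Carlson \cite{BBC} constructed endotrivial modules by gluing, and Balmer \cite{Bal} associated endotrivial modules to $p$-power multiples of classes in the Picard group of $\Proj H^\bu(\tau,k)$. Like Balmer, we use Frobenius to cross nilpotent thickenings. The proof in \cite{BP} rests on finite resolutions by sums of line bundles, which are not available on the singular scheme $\bP Y$. A further difficulty is that admissible bundles need not come from $\bP Y/\tau$, even after Frobenius pull-back, since elements of order $p^2$ may act non-trivially on their fibers. The construction must therefore be equivariant throughout.

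Section \ref{sec:XY} introduces the schemes and an equivariant section of $\varpi$ up to Frobenius. Section \ref{sec:descent} proves the descent theorem. In Section \ref{sec:lift} we make a Frobenius power of the coordinate ring of $Y$ act equivariantly on a complex quasi-isomorphic to $k$, starting from the tensor induction that underlies the Evens norm \cite{Ev}. Tensoring with this complex yields the realization theorem in Section \ref{sec:realize}. Section \ref{sec:examples} proves that $e$ is unbounded. It also shows that Frobenius cannot be omitted from the descent theorem, and answers Questions 4.5 and 4.6 of \cite{F} in the negative.

Throughout, $k$ is algebraically closed of characteristic $p$, so that every finite group scheme over $k$ has the form $\cG=G\rtimes\tau$. We fix $r\ge1$ such that $G$ has height $\le r$, taking $r=1$ if $G$ is trivial. We write $H^\bu$ for the even degree cohomology, also when $p=2$; it is finitely generated \cite{FS}. The letter $F$ denotes the absolute Frobenius. Vector bundles have constant rank, and modules of constant Jordan type are finite dimensional.

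\section{$X$ and $Y$ for a finite group scheme $G\rtimes\tau$}
\label{sec:XY}

Let $V$ be the reduced scheme of 1-parameter subgroups $\psi:\bG_{a(r)}\to G$. Its coordinate algebra is graded, with generators of weights $p^i$, $0\le i<r$ \cite{SFB1}. The operator $\Theta_G\in k[V]\otimes kG$ of \cite{FP3} has weight $p^{r-1}$. Its value at $\psi$ is $\psi_*(u_{r-1})$, where $k\bG_{a(r)}=k[u_0,\ldots,u_{r-1}]/(u_i^p)$. Let $\cE(\tau)$ be the set of elementary abelian $p$-subgroups of $\tau$, including the trivial one. For $E\in\cE(\tau)$, the reduced fixed locus $V^E$ parametrizes the 1-parameter subgroups of the centralizer $G^E$.

\begin{defn}
For each $g\in\tau$ of order $p$, let $t_g$ be a variable of weight $p^{r-1}$. The $t_g$ with $g\in E$ are the coordinates on $J_E$ dual to the basis $\{g-1\}$. Set
$$X_E\ \equiv\ V^E\times\bA_{J_E},\qquad Y_E\ \equiv\ V^E\times\bA_{J_E/J_E^2},$$
and let $U_E\subset X_E$ be the preimage of $Y_E\setminus\{0\}$. Let $X=\Spec A$ be the reduced union of the $X_E$ in $V\times\Spec k[t_g]$, and let $U$ be the union of the $U_E$. Set
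$$B\ \equiv\ \{f\in A:\ f|_{X_E}\in k[Y_E]\text{ for all }E\},\qquad Y\equiv\Spec B,\qquad \bP Y\equiv\Proj B.$$
Let $\bU\subset\Proj A$ be the open subscheme determined by $U$, and let $\varpi$ denote the maps induced by $B\subset A$. Finally, set
$$\Theta\ \equiv\ \Theta_G+\sum_g t_g\otimes(g-1)\ \in\ A\otimes k\cG .$$
\end{defn}

The operator $\Theta$ is $\tau$-invariant and homogeneous, and $\Theta^p=0$. Each $x\in U_E(k)$ gives a $\pi$-point $\alpha_x:k[t]/t^p\to k(G^E\times E)$, $t\mapsto\Theta_x$.

For trivial $G$ these are the objects $X_\tau$, $Y_\tau$, $\bU_\tau$, $\Theta_\tau$ of \cite{F}. For general $G$ we depart slightly from \cite[\S7]{F}. We use reduced schemes, and we keep the points $(\psi,u)$ with $\psi\ne0$ and $u\in J_E^2$. Also, the operator used there is the pull-back of ours along $t_g\mapsto t_g^{p^{r-1}}$.

\begin{lemma}
\label{lem:patch}
A function on $X$ is the same as a family of functions $f_E\in k[X_E]$ such that $f_E$ and $f_{E'}$ agree on $X_E\cap X_{E'}=V^E\times\bA_{J_{E'}}$ whenever $E'\subset E$. Likewise, a map between vector bundles on $\bU$ is the same as a compatible family of maps of weight $0$ between their pull-backs to the $U_E$.
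\end{lemma}

\begin{proof}
Let $\mu$ be a monomial in the $t_g$ whose indices generate $E_\mu\in\cE(\tau)$. For $E\supset E_\mu$, the coefficient of $\mu$ in $f_E$ is the restriction to $V^E$ of its coefficient in $f_{E_\mu}$. Extend the latter to a function $c_\mu$ on $V$. Then $\sum c_\mu\mu$ restricts to $f_E$ for all $E$. This exhibits $A$ as the kernel of a map of finite $A$-modules. The second statement follows by localizing, tensoring with a locally free sheaf of homomorphisms, and taking the part of weight $0$.
\end{proof}

Recall that $n$ is the $p$-rank of $\tau$ and $\nu=\max(n-1,0)$.

\begin{prop}
\label{prop:section}
There is a $\tau$-equivariant morphism of schemes $s:Y\to X$ with $\varpi\circ s=F^\nu$. It multiplies weights by $p^\nu$ and is induced by morphisms $s_E:Y_E\to X_E$ lifting $F^\nu$.
\end{prop}

\begin{proof}
Let $E$ have rank $m$. View $\chi\in E^*=\Hom(E,\bF_p)$ as a linear function on $J_E/J_E^2=E\otimes k$; it pulls back to $\sum_g\chi(g)t_g$ on $J_E$. For $1\ne g\in E$, let $\phi_{g,E}$ be the product of the $p^{m-1}$ elements $\lambda\in E^*$ with $\lambda(g)=1$. For $E'\subset E$, the restriction of $\phi_{g,E}$ to $E'\otimes k$ is $0$ if $g\notin E'$, and is $\phi_{g,E'}^{[E:E']}$ if $g\in E'$. We claim that
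$$\sum_{1\ne g\in E}\chi(g)\,\phi_{g,E}\ =\ -\chi^{p^{m-1}}\qquad (m\ge1).$$
For $m=1$, each of the $p-1$ summands is $\chi$. For $m>1$, the two sides agree by induction on all $\bF_p$-rational hyperplanes. There are more than $p^{m-1}$ of these, so the two sides are equal.

Define $s_E^*$ to be the $p^\nu$-th power map on $k[V^E]$, and put $s_E^*(t_g)=-\phi_{g,E}^{p^{n-m}}$. The claim says that $s_E$ lifts $F^\nu$. The $s_E$ are compatible with inclusions and conjugation, so they define $s^*:A\to B$ by Lemma \ref{lem:patch}.
\end{proof}

\begin{prop}
\label{prop:points}
The algebra $B$ is finitely generated. The maps $Y_E\to Y$ are finite, injective on $k$-points, and jointly surjective. For each $y\in Y(k)$ there is a smallest $E_y\in\cE(\tau)$ with $y\in Y_{E_y}$. If $y\neq0$ and an element $g$ of order $p$ fixes the image of $y$ in $\bP Y$, then $y\in Y_E$ for some $E$ containing $g$.
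\end{prop}

\begin{proof}
The image of the finitely generated algebra $s^*(A)$ in $k[Y_E]$ contains all $p^\nu$-th powers. Hence $\prod_Ek[Y_E]$ and its subalgebra $B$ are finite over $s^*(A)$. This gives finite generation, finiteness, and surjectivity. If points of $Y_E$ and $Y_{E'}$ have the same image in $Y$, then their images under $s_E$ and $s_{E'}$ coincide and so lie in $X_{E\cap E'}$. As these maps lift $F^\nu$, the two points are the same point of $Y_{E\cap E'}$. This gives injectivity and the existence of $E_y$.

Finally, let $y=(\psi,v)$ and suppose that $gy=c\cdot y$ with $c\in k^\times$. Then $c^p$ fixes $y$. The coordinates on $Y_{E_y}$ have weights which are powers of $p$, so $c=1$. Thus $g$ normalizes $E_y$ and fixes $\psi$ and $v$. Then $v\in C_{E_y}(g)\otimes k$, so $g$ centralizes $E_y$. Take $E=\langle E_y,g\rangle$.
\end{proof}

In particular, we have morphisms $\varpi:\bU\to\bP Y$ and $s:\bP Y\to\bU$.

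Let $N$ be a $G\rtimes E$-module. Extending scalars to $k[X_E]$ and restricting along $t\mapsto\Theta$ gives, for $i>0$, maps
\begin{equation}
\label{eqn:rho}
\rho_E:\ H^{2i}(G\rtimes E,N)\ \to\ \Ext^{2i}_{k[X_E][t]/t^p}(k[X_E],k[X_E]\otimes N)\ =\ \ker\Theta/\im\Theta^{p-1}.
\end{equation}
Their values have weight $ip^r$. They factor through restriction to $G^E\times E$, specialize to $\alpha_x^*$ at $x$, and respect Yoneda products, conjugation, and inclusions $E'\subset E$.

For $N=k$ we obtain a ring homomorphism $\rho_E:H^\bu(G\rtimes E,k)\to k[Y_E]$. Indeed, $\alpha_x$ factors through the truncated polynomial algebra $k(\bG_{a(r)}\times E)$, and the map induced on the cohomology of this algebra depends only on the linear part of the image of $t$. For the Bockstein of $\chi\in E^*$ one has $\rho_E(\beta\chi)=\pm\chi^p$.

We shall apply the following known results both to $\cG$ and to the subgroups $G\rtimes E$.

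\begin{thm}
\label{thm:known}
\begin{enumerate}
\item \cite[5.2]{SFB2} For trivial $E$, the map $V\to\Spec H^\bu(G,k)$ given by $\rho_E$ is bijective.
\item \cite{Q1}, \cite[5.4]{FP1}, \cite[3.6, 4.12]{FP2} The maps $\rho_E$ induce a bijection from $\bP Y(k)/\tau$ to the set of closed points of $\Proj H^\bu(\cG,k)\simeq\Pi(\cG)$.
\item \cite[3.6]{FP2} If a homogeneous $\xi\in H^\bu(\cG,k)$ acts nilpotently on a finite dimensional module $N$ in the stable category, and $\alpha_x^*\xi\ne0$, then $\alpha_x^*N$ is projective.
\item \cite{FPS}, \cite{CFP} A finite dimensional module has constant Jordan type as soon as it has the same Jordan type at some representative of each closed point of $\Pi(\cG)$. By (2), it suffices to test the $\alpha_x$ with $x\in U(k)$.
\end{enumerate}
\end{thm}

\section{$\tau$-equivariant vector bundles on $\bU$ and $\bP Y$}
\label{sec:descent}

In this section we show that the bundles attached to non-projective Jordan blocks are canonically constant along the fibers of $U_E\to Y_E$. For an operator $\theta$, write
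$$\cF_i(\theta)\ \equiv\ (\ker\theta\cap\im\theta^{i-1})/(\ker\theta\cap\im\theta^i).$$
Following \cite{BP} and \cite[3.17]{F}, we let $\cF_i(M)$ be the subquotient $\cF_i(\Theta)$ of $\cO_\bU\otimes M$. Suppose that $M$ has constant Jordan type. Since $\bU$ is reduced, the sheaves $\im\Theta^j$ are subbundles, and hence so are the sheaves $\ker\Theta\cap\im\Theta^j$. Thus $\cF_i(M)$ is a $\tau$-equivariant vector bundle whose formation commutes with base change.

\begin{defn}
A $\tau$-equivariant vector bundle $\cV$ on $\bP Y$ is \textbf{admissible} if, for every $y\in\bP Y(k)$, each element of order $p$ in the stabilizer of $y$ acts trivially on the fiber of $\cV$ at $y$.
\end{defn}

\begin{lemma}
\label{lem:comm}
Let $\theta$ and $D$ be endomorphisms of a $k$-vector space such that $c=[D,\theta]$ commutes with $\theta$. Then $c$ acts as zero on $\cF_i(\theta)$ for $1\le i<p$.
\end{lemma}

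\begin{proof}
If $\theta^iv=0$, then $i\,c\,\theta^{i-1}v=[D,\theta^i]v=-\theta^iDv$.
\end{proof}

For $y\in J_E$, let $D_y$ and $D_y^{(2)}$ be the first and second divided derivatives in the direction $y$ on $k[X_E]\otimes M$. Then
\begin{equation}
\label{eqn:D}
[D_y,\Theta]=y,\qquad [D_y^{(2)},\Theta]=yD_y .
\end{equation}
By the first identity, $J_E$ annihilates $\cF_i(M)|_{U_E}$ for $i<p$.

\begin{prop}
\label{prop:transport}
Let $M$ have constant Jordan type and let $1\le i<p$. On the schemes $U_E\times_{Y_E}U_E$ there are isomorphisms $pr_1^*\cF_i(M)\simeq pr_2^*\cF_i(M)$ of weight $0$, compatible with conjugation by $\tau$. For $E'\subset E$, they agree on pairs of points of $U_E\cap U_{E'}$.
\end{prop}

\begin{proof}
Write $J=J_E$, and let $\mu:J\otimes kE\to J$ be multiplication. For $\xi=\sum(g-1)\otimes a_g\in J\otimes kE$, let $T_\xi$ be the automorphism of $k[X_E]\otimes M$ given by the substitution $t_g\mapsto t_g+a_g$. This makes sense because $kE$ is commutative. Since $kE$ also commutes with $\Theta_G$ over $V^E$, we have
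$$T_{\xi+\xi'}=T_\xi T_{\xi'},\qquad T_\xi\,\Theta=(\Theta+\mu(\xi))\,T_\xi .$$

Let $\Sigma\subset J\otimes J$ be the space of symmetric tensors if $p$ is odd, and let $\Sigma=J\otimes J$ if $p=2$. In both cases $\mu(\Sigma)=J^2$. Adjoin coordinates on $\Sigma$, of weight $p^{r-1}$, and take $\xi$ to be the universal element. Then $T_\xi$ induces a bijection $\cF_i(\Theta)\to\cF_i(\Theta+\mu(\xi))$. It is linear over $k[X_E\times\Sigma]$, because the substitution is the identity modulo $J$, and $J$ annihilates the target by Lemma \ref{lem:comm}. We thus have an isomorphism of vector bundles on $U_E\times\Sigma$.

We claim that its restriction to a point $\xi\in\Sigma$ depends only on $\mu(\xi)$. Let $N=\ker\mu$, a $kE$-module via the second factor. We must show that $T_\xi$ is the identity on $\cF_i(\Theta)$ for $\xi\in N\cap\Sigma$. We first check this for two kinds of elements of $N$.

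(a) Elements of $JN$. For $\eta\in N$ and $\lambda\in k$, write $T_{\lambda\eta}=\sum_j\lambda^jT^{(j)}$. Each $T^{(j)}$ commutes with $\Theta$. For $c\in J$, the operator $T_{c\eta}=\sum_jc^jT^{(j)}$ therefore acts on $\cF_i(\Theta)$ as the identity.

(b) Elements $y\otimes y^{p-1}$ with $y\in J$; their scalar multiples have the same form. Here $T=1+y^{p-1}D_y$. By (\ref{eqn:D}), the operator $y^{p-1}D_y$ equals $[y^{p-2}D_y^{(2)},\Theta]$ and commutes with $\Theta$. So Lemma \ref{lem:comm} applies.

Write $kE=k[x_1,\ldots,x_m]/(x_j^p)$, and let $\xi\in N\cap\Sigma$. For $a\in J$ and $b\in kE$ we have $x_jb\otimes a-x_j\otimes ba\in JN$. Hence $\xi$ is congruent modulo $JN$ to some $\sum x_j\otimes a_j$ with $\sum x_ja_j=0$. The relations among the $x_j$ are generated by the Koszul relations and the relations $x_j\cdot x_j^{p-1}=0$. So, modulo $JN$, the element $\xi$ is a $k$-linear combination of the $x_j\otimes x_j^{p-1}$ and the $x_j\otimes x_l-x_l\otimes x_j$. If $p=2$, the latter are sums of elements of kind (b). If $p$ is odd, they do not occur, because the map $J\otimes J\to\Lambda^2(J/J^2)$ kills $\Sigma$, $JN$, and the elements of kind (b). This proves the claim.

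Restricting along a linear section $J^2\to\Sigma$ gives an isomorphism on $U_E\times\bA_{J^2}=U_E\times_{Y_E}U_E$ which does not depend on the section. The compatibilities can be checked at $k$-points. They hold because $T_\xi$ and $\Sigma$ are natural for conjugation and for inclusions $E'\subset E$.
\end{proof}

\begin{thm}
\label{thm:descent}
Let $M$ be a $\cG$-module of constant Jordan type and let $1\le i<p$. Then $\cV_i(M)\equiv s^*\cF_i(M)$ is an admissible vector bundle on $\bP Y$, and there is a natural $\tau$-equivariant isomorphism
$$F^{\nu*}\cF_i(M)\ \simeq\ \varpi^*\cV_i(M).$$
\end{thm}

\begin{proof}
The morphisms $F^\nu$ and $s\circ\varpi$ from $U_E$ to itself have the same composition with $U_E\to Y_E$. They define a morphism $U_E\to U_E\times_{Y_E}U_E$, along which we pull back the isomorphism of Proposition \ref{prop:transport}. These isomorphisms patch by Lemma \ref{lem:patch}.

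Suppose that $g$ has order $p$ and fixes $y\in\bP Y(k)$. By Proposition \ref{prop:points}, $s(y)$ comes from $U_E$ for some $E$ containing $g$. The group $E$ fixes $U_E$ pointwise, and $g-1\in J_E$ annihilates $\cF_i(M)|_{U_E}$. Hence $\cV_i(M)$ is admissible.
\end{proof}

\section{Functions on $Y$ as operators on a resolution of $k$}
\label{sec:lift}

Let $R$ be a commutative $k$-algebra with a $\tau$-action, graded in even non-negative degrees, and let $\cG$ act on $R$ through $\tau$. We write $\sD(R)$ for the derived category of differential graded modules over $R\#k\cG$, where this algebra has zero differential. Thus $\sD(k)$ is the derived category of $\cG$-modules. A complex of equivariant graded $R$-modules gives an object of $\sD(R)$ by totalization. Through the tensor product over $k$, each $\xi\in H^\bu(\cG,k)$ gives a natural graded endomorphism $\xi\otimes1$ of the objects of $\sD(R)$.

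Our goal is Theorem \ref{thm:lift}, which lifts the trivial module to $\sD(R)$ for a Frobenius power $R$ of $B$. We begin with a polynomial algebra.

Choose finitely many pairs $(E_j,\zeta_j)$, with $E_j\in\cE(\tau)$ and $\zeta_j\in H^\bu(G\rtimes E_j,k)$ homogeneous of positive degree. We require that the list contain algebra generators of $H^\bu(G\rtimes E,k)$ for each $E$. For each $E\ne1$, it must also contain the inflation $\zeta_E$ of $\prod_{0\ne\chi\in E^*}\beta\chi$. Represent $\zeta_j$ by a chain endomorphism of a projective resolution $P_j$ of $k$ over $G\rtimes E_j$.

Let $\Lambda=\coprod_j\tau/E_j$. For $\lambda=gE_j\in\Lambda$, the summand $P_\lambda=g\otimes P_j$ of $k\cG\otimes_{k(G\rtimes E_j)}P_j$ is a complex of $G$-modules, and $\zeta_j$ gives an endomorphism $z_\lambda$ of it. Set
$$P\ \equiv\ \bigotimes_{\lambda\in\Lambda}P_\lambda,\qquad S\ \equiv\ k[z_\lambda:\lambda\in\Lambda].$$
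Here $G$ acts diagonally, and $\tau$ permutes the variables and, with the usual signs, the factors. Then $P\in\sD(S)$, and the augmentation $P\to k$ is an isomorphism in $\sD(k)$.

For a subgroup $\sigma\subset\tau$, multiplication by $f\in S^\sigma$ is a $G\rtimes\sigma$-endomorphism of $P\simeq k$. This defines ring homomorphisms
$$\gamma_\sigma:\ S^\sigma\ \to\ H^\bu(G\rtimes\sigma,k),$$
compatible with restriction, conjugation, and transfer. If $\lambda$ is the base point of $\tau/E_j$, then $\gamma_{E_j}(z_\lambda)=\zeta_j$. Hence each $\gamma_E$ is surjective.

\begin{prop}
\label{prop:phi}
There is a $\tau$-equivariant ring homomorphism $\varphi:S\to B$ such that
\begin{equation}
\label{eqn:phi}
\varphi(f)|_{Y_E}\ =\ (\rho_E\gamma_E(f))^{p^n}\qquad\text{for all }E\in\cE(\tau),\ f\in S^E .
\end{equation}
It sends degree $2i$ to weight $ip^{r+n}$. Moreover:
\begin{enumerate}
\item there is a power $q_1$ of $p$ such that $b^{q_1}\in\varphi(S^\sigma)$ for all subgroups $\sigma\subset\tau$ and all $b\in B^\sigma$;
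\item the ideal $I\equiv\ker\varphi$ lies in the radical of the ideal generated by $\ker\gamma_\tau$.
\end{enumerate}
\end{prop}

\begin{proof}
For $O\subset\Lambda$, put $z_O=\prod_{\lambda\in O}z_\lambda$. Let $\varphi_E:S\to k[Y_E]$ be the ring homomorphism which raises scalars to the power $p^n$ and is given on the variables by
$$\varphi_E(z_\lambda)\ =\ \big(\rho_E\gamma_E(z_{E\lambda})\big)^{p^n/|E\lambda|}.$$
Let $E'\subset E$. The orbit $E\lambda$ is a union of $E'$-orbits which are conjugate under $E$, and $E$ acts trivially on $X_E\cap X_{E'}$. On this intersection, $\rho_E\gamma_E(z_{E\lambda})$ therefore equals $\rho_{E'}\gamma_{E'}(z_{E'\lambda})$ raised to the power $|E\lambda|/|E'\lambda|$. So the $\varphi_E$ patch to an equivariant homomorphism $\varphi:S\to B$.

Formula (\ref{eqn:phi}) holds for the $z_{E\lambda}$, and so for all $E$-invariant monomials. The space $S^E$ is spanned by these and by the orbit sums of monomials with stabilizer $E'\subsetneq E$. On such a sum the left side vanishes, since $\varphi_E$ is constant on orbits. The right side vanishes because the transfer from $G^E\times E'$ to $G^E\times E$ is zero, restriction being surjective and the index divisible by $p$.

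We next show that $\varphi(S)$ separates the $k$-points of $Y$. Suppose that it does not separate $y=(\psi,v)$ from $y'=(\psi',v')$, and put $E=E_y$, $E'=E_{y'}$. Assume that $E\not\subset E'$, and let $\lambda$ be the base point for the pair $(E,\zeta_E)$. Then $\varphi(z_\lambda)(y)\ne0$, since $v$ lies on no $\bF_p$-rational hyperplane of $E\otimes k$. On the other hand, the stabilizer of $\lambda$ in $E'$ is $E\cap E'$, and $\zeta_E$ restricts to zero on $G\rtimes(E\cap E')$. Over this subgroup, $z_\lambda$ is null-homotopic and so factors through an acyclic complex. By tensor induction, $z_{E'\lambda}$ factors through an acyclic complex of $G\rtimes E'$-modules. Thus $\varphi(z_\lambda)(y')=0$, a contradiction.

By symmetry $E=E'$. Since $\gamma_E$ is surjective, $y$ and $y'$ have the same image in $\Spec H^\bu(G\rtimes E,k)$. If $E=1$, then $y=y'$ by Theorem \ref{thm:known}(1). Otherwise, the classes $\beta\chi$ show that $v=v'\ne0$. Theorem \ref{thm:known}(2) for $G\rtimes E$ shows that $y'=c\cdot y$ for a scalar $c$, and then $c=1$.

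In particular $\varphi(S)$ separates the origin from the other points, so the graded algebra $B$ is finite over $\varphi(S)$. Hence $Y\to\Spec\varphi(S)$ is a finite universal homeomorphism, and $\varphi(S)$ contains all $q'$-th powers for some power $q'$ of $p$ \cite[Tag 0CNF]{St}. Let $b\in B^\sigma$, let $b^{q'}=\varphi(f)$, and write $|\sigma|=p^jl$ with $p\nmid l$. The polynomial $\prod_{g\in\sigma}(T+gf)\in S^\sigma[T]$ maps to $(T+b^{q'})^{|\sigma|}$, which has $l\,b^{q'p^j}$ as a coefficient. This proves (1).

If $h\in I^\tau$ is homogeneous, then $\gamma_\tau(h)$ is nilpotent by (\ref{eqn:phi}) and Theorem \ref{thm:known}(2). Any $f\in I$ is a root of $\prod_{g\in\tau}(T-gf)$, whose non-leading coefficients lie in $I^\tau$. This proves (2).
\end{proof}

We now move $P$ to a thickening $S_N\equiv S/I^N$. Let $W$ be the span of the $z_\lambda$ and let $c=\dim W$. Both of the next two lemmas use the Koszul resolution $S\otimes\bigwedge^\bu W\otimes S$ of the bimodule $S$, which is equivariant and has length $c$.

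\begin{lemma}
\label{lem:ghost}
If a graded endomorphism $h$ of $P$ in $\sD(S)$ vanishes in $\sD(k)$, then $h^{c+1}=0$.
\end{lemma}

\begin{proof}
The Koszul resolution expresses $P$ as an iterated extension of $c+1$ objects of the form $S\otimes Q$ with $Q\in\sD(k)$. By adjunction, composition with $h$ kills every map from such an object to a shift of $P$. By induction, $h^j$ kills every map from an iterated extension of $j$ of them.
\end{proof}

The second lemma is a form of the familiar pro-vanishing of Tor over a Noetherian ring.

\begin{lemma}
\label{lem:thick}
For each $m\geq 1$ there is an $N\ge m$ such that, for all $Q,Q'\in\sD(S_m)$:
\begin{enumerate}
\item every morphism $Q\to Q'$ in $\sD(S)$ comes from a morphism in $\sD(S_N)$;
\item every morphism $Q\to Q'$ in $\sD(S_m)$ which vanishes in $\sD(S)$ vanishes in $\sD(S_N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $N\ge m$, consider the complex $C_N=S_N\otimes\bigwedge^\bu W\otimes S_m$ of equivariant graded bimodules. Its homology is $\Tor^S_*(S_N,S_m)$. Let $\epsilon_N:C_N\to H_0(C_N)=S_m$ be the augmentation. By the Artin--Rees lemma, for any $N'$ the map $C_N\to C_{N'}$ is zero on positive degree homology when $N\gg N'$. A composite of $c$ maps which vanish on homology, between complexes with homology in degrees $1,\ldots,c$, is zero in the derived category. So for large $N$ the map $\ker\epsilon_N\to C_m$ is zero in the derived category of equivariant graded $(S_N,S_m)$-bimodules.

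Thus $C_N\to C_m$ equals $\delta\epsilon_N$ for some $\delta:S_m\to C_m$ in that category. Looking at $H_0$ gives $\epsilon_m\delta=1$. Over $S$ we also have the maps $\eta_N:S_m\simeq S\otimes\bigwedge^\bu W\otimes S_m\to C_N$, and there $\delta=\delta\epsilon_N\eta_N=\eta_m$.

Apply $-\otimes^L_{S_m}Q$. We obtain $\delta_Q:Q\to S_m\otimes_S^LQ$ in $\sD(S_N)$. It is a section of the counit $\epsilon_Q$ of the adjunction between $\sD(S)$ and $\sD(S_m)$, and its image in $\sD(S)$ is the unit. For (1), compose $\delta_Q$ with the adjoint $S_m\otimes^L_SQ\to Q'$ of the given morphism. For (2), the given morphism $h$ satisfies $h\epsilon_Q=0$ by adjunction, so $h=h\epsilon_Q\delta_Q=0$ in $\sD(S_N)$.
\end{proof}

\begin{prop}
\label{prop:Pprime}
For some $N$, the object $P$ is isomorphic in $\sD(S)$ to an object $P'$ of $\sD(S_N)$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:phi}(2) and Lemma \ref{lem:ghost}, there are homogeneous $f_1,\ldots,f_l\in S^\tau$ which act as zero on $P$ in $\sD(S)$ and which generate an ideal containing a power of $I$. Let $K$ be their Koszul complex over $S$. Then $P$ is a direct summand of $K\otimes_SP$.

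The homology of $K$ is killed by a power of $I$. Let $K_i$ be the highest term not killed by a power of $I$. Its cycles are killed by such a power, so by Artin--Rees the differential $\partial$ is injective on $I^jK_i$ for large $j$. Divide by the acyclic subcomplex $I^jK_i\to\partial(I^jK_i)$, and repeat. We reach a quasi-isomorphic complex $\overline K$ of equivariant graded $S_m$-modules, for some $m$.

Hence $P$ is the image of an idempotent endomorphism, in $\sD(S)$, of the object $Q=\overline K\otimes^L_SP$ of $\sD(S_m)$. By Lemma \ref{lem:thick}(1), this endomorphism comes from some $h:Q\to Q$ in $\sD(S_N)$. Let $P'$ be the mapping telescope of $Q\xrightarrow{h}Q\xrightarrow{h}\cdots$. Restriction to $\sD(S)$ preserves telescopes, and the telescope of an idempotent is its image.
\end{proof}

For a power $q\ge p^r$ of $p$, consider the subalgebra $R=\{b^q:b\in B\}$ of $B$. We grade it by giving degree $2i$ to the elements of weight $ip^r$.

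\begin{thm}
\label{thm:lift}
For some such $q$ there is an object $P'\in\sD(R)$, with an isomorphism $P'\simeq k$ in $\sD(k)$, which has the following properties. For $a\in R^\sigma$, let $[a]\in H^\bu(G\rtimes\sigma,k)$ be the class of multiplication by $a$ on $P'$.
\begin{enumerate}
\item For $E\in\cE(\tau)$ and $a\in R^E$, we have $\rho_E[a]=a|_{Y_E}$.
\item For homogeneous $a\in R^\tau$, the endomorphisms $a$ and $[a]\otimes1$ of $P'$ are equal in $\sD(R)$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $P'$ from Proposition \ref{prop:Pprime}. For homogeneous $f\in S^\tau$, the endomorphisms $f$ and $\gamma_\tau(f)\otimes1$ of $P$ commute, and they agree in $\sD(k)$. By Lemma \ref{lem:ghost}, their $q_2$-th powers agree in $\sD(S)$ for every power $q_2>c$ of $p$. By Lemma \ref{lem:thick}(2), we may increase $N$ so that all these equalities hold on $P'$ in $\sD(S_N)$.

Fix a power $q_2$ of $p$ exceeding $c$, $N$, and $p^{r+n}$, and put $q=q_1q_2/p^n$. Define
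$$R\to S_N,\qquad b^q\mapsto f^{q_2},\quad\text{where }\varphi(f)=b^{q_1}.$$
This is well defined because $B$ is reduced and $q_2\ge N$. It is a $\tau$-equivariant homomorphism of graded $k$-algebras, through which we view $P'$ as an object of $\sD(R)$. If $b\in B^\sigma$, we may choose $f\in S^\sigma$, and then $[b^q]=\gamma_\sigma(f)^{q_2}$. Taking $\sigma=\tau$ gives (2). For $\sigma=E$, formula (\ref{eqn:phi}) gives $(\rho_E[b^q])^{p^n}=b^{q_1q_2}|_{Y_E}$, which is (1).
\end{proof}

\section{Realization of admissible bundles}
\label{sec:realize}

Admissibility enters through the following lemma. Without the uniformity of the exponent, it would also follow from descent for vector bundles on perfect schemes \cite{BS}.

\begin{lemma}
\label{lem:quot}
Let a finite $p$-group $E$ act on a reduced projective $k$-scheme $Z$. There is an integer $a$ with the following property. If $\cV$ is an $E$-equivariant vector bundle on whose fibers the stabilizers of $k$-points act trivially, then $F^{a*}\cV$ is equivariantly the pull-back of a vector bundle on $Z/E$.
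\end{lemma}

\begin{proof}
The hypothesis passes to the descended bundle on the quotient by a central subgroup of order $p$. By induction we may therefore assume that $E=\langle g\rangle$ has order $p$. It suffices to show that invariant local sections span each fiber of $F^{a*}\cV$. We may work on one member $\Spec C$ of a finite cover by stable affine open sets. At a point which is not fixed, traces of sections span the fiber.

Let $\tr=1+g+\cdots+g^{p-1}$, and let $\ft=\tr(C)$, an ideal of $C^E$. The zero set of $\ft C$ is the fixed locus. Also $\ft\cdot\ker(\tr)\subset(g-1)C$, because $\widehat H^{-1}(E,C)$ is a module over $\widehat H^0(E,C)=C^E/\ft$. By Artin--Rees there is an integer $l$ such that, for all $m\ge l$,
$$\tr(C)\cap\ft^mC\ \subset\ \tr(\ft^{m-l}C),\qquad \ker(\tr)\cap\ft^mC\ \subset\ (g-1)\ft^{m-l}C .$$
These inclusions persist in the completion $\widehat C$ at a fixed point. Choose $a$ so that $\ft^{2l+1}C$ contains the $p^a$-th power of every element of the radical of $\ft C$.

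Near a fixed point, the matrix of $g$ in a basis of $\cV$ is the identity along the reduced fixed locus. So $F^{a*}\cV$ has a basis over $\widehat C$ in which $g$ has matrix $1+N$, with $N\equiv0$ modulo $\ft^m$ for some $m>2l$. The relation $g^p=1$ gives $\tr N\equiv0$ modulo $\ft^{2m}$, where $\tr$ is applied to each entry. By the two inclusions,
$$N=(g-1)T+N',\qquad T\equiv0\bmod\ft^{m-l},\quad N'\equiv0\bmod\ft^{2m-l}.$$
After the change of basis $1-T$, the matrix of $g$ is $(1-T)^{-1}(1+N)(1-gT)$. This is congruent to $1$ modulo $\ft^{2m-2l}$, and $2m-2l>m$. Iterating, we obtain in the limit an invariant basis over $\widehat C$. Invariants commute with flat base change over $C^E$, so invariant sections span the fiber.
\end{proof}

We write $\StMod$ and $\stmod$ for the stable categories of all modules and of finite dimensional modules. The canonical functor from the bounded derived category to $\stmod$ extends to an exact functor $\mathrm{st}:D^+\to\StMod$ on complexes with bounded below cohomology. To define it, take a bounded below injective resolution, tensor with a complete resolution of $k$, and take the cocycles of degree $0$; see \cite{BK}. This functor respects tensor products and restriction to subgroups, and so it respects the action of cohomology.

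\begin{thm}
\label{thm:realize}
For every finite group scheme $\cG=G\rtimes\tau$ there are an integer $e$ and an additive functor $\cV\mapsto M(\cV)$, from admissible vector bundles on $\bP Y$ to $\stmod(k\cG)$, with the following properties.
\begin{enumerate}
\item If $\cV$ has rank $m$, then $M(\cV)$ has stable constant Jordan type $[1]^m$.
\item There is a natural $\tau$-equivariant isomorphism $\cF_1(M(\cV))\simeq\varpi^*F^{e*}\cV$.
\item Short exact sequences are sent to exact triangles.
\end{enumerate}
\end{thm}

\begin{proof}
Take $q$, $R$, $P'$ from Theorem \ref{thm:lift}. Choose $a$ satisfying Lemma \ref{lem:quot} for the action of every $E\in\cE(\tau)$ on $\bP Y$, and define $e$ by $p^e=p^aq$.

\emph{Step 1: the construction.} Let $\sigma\subset\tau$, and let $L$ be a finitely generated $\sigma$-equivariant graded $R$-module in non-negative degrees. The $i$-th term of a minimal free resolution of $L$ is generated in degrees $\ge2i$. So $L\otimes^L_RP'$ has cohomology in non-negative degrees, and we may set
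$$M(L)\ \equiv\ \mathrm{st}(L\otimes_R^LP')\ \in\ \StMod(k(G\rtimes\sigma)).$$
This functor sends short exact sequences to triangles, and sends the free module on an invariant generator of degree $d$ to $\Omega^dk$. By Theorem \ref{thm:lift}(2), for homogeneous $f\in R^\tau$,
\begin{equation}
\label{eqn:kill}
fL=0\quad\Longrightarrow\quad [f]\text{ acts as zero on }M(L).
\end{equation}

The ring isomorphism $b\mapsto b^q$ identifies $\bP Y$ with $\Proj R$. Let $\cW$ be the bundle on $\Proj R$ corresponding to $F^{a*}\cV$. Its pull-back to $\bP Y$ along the inclusion $R\subset B$ is $F^{e*}\cV$. From now on let
$$L=\bigoplus_{d\ge0}\Gamma(\Proj R,\cW\otimes\cO(d)),\qquad M=M(\cV)\equiv M(L).$$
The equivariant module $L$ is finitely generated by Serre's theorem.

\emph{Step 2: local triviality.} Fix $E\in\cE(\tau)$. An element $\ell\in L^E$ of degree $d>0$ gives a map $\hat\ell:\Omega^dk\to M$ over $G\rtimes E$, and $\widehat{b\ell}=\hat\ell\circ[b]$ for homogeneous $b\in R^E$.

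The bundle $\cW$ comes from a bundle on $(\Proj R)/E$, and the latter is trivial near any finite set of points. So $\Proj R$ has a finite cover by open sets $D_+(f)$, with $f\in R^\tau$, on each of which $\cW$ has an $E$-invariant basis. After replacing $f$ by a power, we can write this basis as $\ell_1/f,\ldots,\ell_m/f$, with $\ell_j\in L^E$ of degree $d=\deg f$. The map $R(-d)^m\to L$ given by the $\ell_j$ has kernel and cokernel killed by a power of $f$. By (\ref{eqn:kill}), $[f]$ acts nilpotently on the cone of
\begin{equation}
\label{eqn:local}
(\hat\ell_1,\ldots,\hat\ell_m):\ (\Omega^dk)^m\ \to\ M|_{G\rtimes E}.
\end{equation}

\emph{Step 3: finite dimensionality and exactness.} Work in the Verdier quotient of $\StMod(k(G\rtimes E))$ by $\stmod(k(G\rtimes E))$. There $M$ is isomorphic to the cone of (\ref{eqn:local}). So there are homogeneous $f_1,\ldots,f_l\in R^\tau$, with no common zero on $\Proj R$, such that each $[f_j]$ acts as zero on $M$ in the quotient. Let $\kappa$ be the tensor product of the cones of the $[f_j]$. In the quotient, $M$ is a summand of a shift of $M\otimes\kappa$. But $\kappa$ is projective, since its support is empty by Theorems \ref{thm:lift}(1) and \ref{thm:known}(2). As $\stmod$ is a thick subcategory, $M|_{G\rtimes E}$ is stably finite dimensional.

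By a theorem of Carlson \cite{C}, $k$ is a direct summand of a finite dimensional $k\tau$-module filtered by modules induced from elementary abelian $p$-subgroups. Inflate this module to $\cG$ and tensor with $M$. The projection formula shows that $M$ lies in $\stmod(k\cG)$. We replace $M$ by a finite dimensional representative.

A short exact sequence of bundles gives an exact sequence $0\to L'\to L\to L''\to L_0\to0$ with $L_0$ finite dimensional. By (\ref{eqn:kill}), the same argument with $\kappa$, now in $\StMod(k\cG)$, shows that $M(L_0)=0$. This proves (3).

\emph{Step 4: the Jordan type.} Let $x\in U_E(k)$, and choose $f$ as in Step 2 with $f(x)\ne0$. Then $\alpha_x^*[f]\ne0$ by Theorem \ref{thm:lift}(1). By Theorem \ref{thm:known}(3), $\alpha_x^*$ takes (\ref{eqn:local}) to a stable isomorphism. So $\alpha_x^*M$ has stable type $[1]^m$, and the classes $\alpha_x^*\hat\ell_j$ form a basis of $\ker\Theta_x/\im\Theta_x^{p-1}$. Theorem \ref{thm:known}(4) now gives (1), and $\cF_1(M)=\ker\Theta/\im\Theta^{p-1}$.

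\emph{Step 5: the bundle.} For $E$ and $f$ as in Step 2, use (\ref{eqn:rho}) to define
$$\Gamma(D_+(f),\cW)^E\ \to\ \Gamma(U_E\cap\{f\ne0\},\cF_1(M)),\qquad \ell/f^j\ \mapsto\ \rho_E(\hat\ell)/f^j,$$
for $\ell\in L^E$ and $j\ge1$. By Theorem \ref{thm:lift}(1), $\rho_E(\widehat{b\ell})=b\,\rho_E(\hat\ell)$ for homogeneous $b\in R^E$. Hence this map is well defined, has values of weight $0$, is linear over $\Gamma(D_+(f),\cO)^E$, and is compatible with shrinking $D_+(f)$. Its source is free over this ring on the $\ell_j/f$. We therefore obtain a map of vector bundles
$$\iota_E:\ (\varpi^*F^{e*}\cV)|_{U_E}\ \to\ \cF_1(M)|_{U_E},$$
which is an isomorphism by Step 4.

If $E'\subset E$, an $E$-invariant basis is also $E'$-invariant, so $\iota_E$ and $\iota_{E'}$ agree on $U_E\cap U_{E'}$. By Lemma \ref{lem:patch}, the $\iota_E$ patch to an isomorphism on $\bU$. Both $\ell\mapsto\hat\ell$ and the maps $\rho_E$ commute with conjugation and are natural. So this isomorphism is $\tau$-equivariant and natural in $\cV$.
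\end{proof}

Theorems \ref{thm:descent} and \ref{thm:realize} together give the characterization stated in the abstract.

\begin{cor}
For a $\tau$-equivariant vector bundle on $\bU$, the following are equivalent.
\begin{enumerate}
\item Some Frobenius pull-back of it is $\cF_i(M)$, with $i<p$ and $M$ of constant Jordan type.
\item Some Frobenius pull-back of it is $\cF_1(M)$, with $M$ of stable constant Jordan type $[1]^m$.
\item Some Frobenius pull-back of it is $\varpi^*\cV$, with $\cV$ admissible.
\end{enumerate}
\end{cor}

\section{Examples for finite groups $\tau$}
\label{sec:examples}

In this section $G$ is trivial. We first construct groups for which many $p$-th powers of an invariant function on $Y$ fail to come from cohomology. For $p=2$, a related phenomenon, unbounded nilpotence in cohomology, was found by Avrunin and Carlson \cite{AC}. We kill homology by amalgamation, in the manner of Kan and Thurston \cite{KT}.

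For a surjection of finite groups $\Gamma\to W$ with kernel $K$, let $C_*(\Gamma)$ be the complex of $K$-coinvariants of the bar resolution of $k$ over $\Gamma$. It is an augmented complex of $kW$-modules with homology $H_*(K,k)$.

\begin{lemma}
\label{lem:cover}
Let $W$ be a finite group, $R_*$ a free resolution of $k$ over $kW$, and $N\ge0$. There are a surjection of finite groups $\Gamma\to W$ which kills all elements of order $p$, and an augmentation preserving chain map of $kW$-complexes $R_{\le N}\to C_*(\Gamma)$.
\end{lemma}

\begin{proof}
Let $\Delta$ be a finitely generated free group or an amalgam of two finite groups. Then $\Delta$ is virtually free and its torsion free subgroups are free. In the case of an amalgam, its finite subgroups are conjugate into the factors \cite{Se}.

Suppose that $\Delta\to W$ is a surjection killing all elements of order $p$. We claim that it factors through a finite quotient of $\Delta$ with the same property. Let $\Phi$ be a free normal subgroup of finite index contained in the kernel, and take the quotient by $[\Phi,\Phi]\Phi^p$. Suppose that $x\in\Delta$ has non-trivial image in $W$ and that $x^p\in[\Phi,\Phi]\Phi^p$. A non-trivial torsion element of $\langle x,\Phi\rangle$ would have order $p$ and non-trivial image in $W$. So $\langle x,\Phi\rangle$ is free, and its map onto $\langle x,\Phi\rangle/\Phi\simeq\bZ/p$ lifts to $\bZ/p^2$. The lift kills $[\Phi,\Phi]\Phi^p$ but not $x^p$. This contradiction proves the claim.

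For $N=0$, apply the claim to a free group. Suppose that $\Gamma$, with kernel $K$, has been found for $N$. Quillen \cite{Q2} proved that the reduced mod $p$ homology of $GL_\infty(\bF_p)$ vanishes. So some embedding $K\subset GL_m(\bF_p)$ is zero on $\widetilde H_N(-,k)$. Apply the claim to $\Gamma*_KGL_m(\bF_p)$, mapped to $W$ trivially on the second factor. We obtain a map $\Gamma\to\Gamma'$ over $W$ for which $C_*(\Gamma)\to C_*(\Gamma')$ is zero on $\widetilde H_N$. Hence $R_{\le N}\to C_*(\Gamma')$ extends to $R_{\le N+1}$.
\end{proof}

\begin{prop}
\label{prop:sigma}
For every $N$ there is a finite group $\sigma$, with a central subgroup $Z$ of order $p$ and a normal subgroup $K$ meeting $Z$ trivially, such that:
\begin{enumerate}
\item every element of order $p$ lies in $Z\times K$;
\item the restriction $H^{2i}(\sigma,k)\to H^{2i}(Z,k)$ is zero for $0<2i<N$.
\end{enumerate}
\end{prop}

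\begin{proof}
Let $E=Z\times(\bZ/p)^m$ with $p^m>pN$, and let $\sigma_0=E\rtimes\Hom(E/Z,Z)$. Let $z$ be the coordinate of $E\otimes k$ along $Z$. For $\xi\in H^{2i}(\sigma_0,k)$, the polynomial $\rho_E(\xi)$ has degree $pi$. It is invariant under the $p^m$ substitutions $z\mapsto z+\chi$, $\chi\in(E/Z)^*$. If $pi<p^m$, it therefore does not involve $z$. So $\sigma_0$ satisfies (2).

Apply Lemma \ref{lem:cover} to $W=\sigma_0/Z$. Put $\sigma=\sigma_0\times_W\Gamma$, and let $K$ be the kernel of $\sigma\to\sigma_0$. Then (1) holds. For $j<N$ we have a map
$$H^j(\sigma,k)=\Ext^j_{k\sigma_0}(C_*(\Gamma),k)\ \to\ \Ext^j_{k\sigma_0}(R_{\le N},k)=H^j(\sigma_0,k).$$
The group $Z$ acts trivially on both complexes. On either side, restriction to $H^j(Z,k)$ is given by restricting to $Z$ and evaluating on a $0$-chain of augmentation $1$. So the displayed map commutes with restriction to $Z$, and (2) follows.
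\end{proof}

\begin{thm}
\label{thm:unbounded}
For every prime $p$ and every $e\ge0$ there are a finite group $\tau$ and an admissible bundle $\cV$ of rank two on $\bP Y$ with the following property. For $0\le j\le e$, there is no $k\tau$-module $M$ of stable constant Jordan type $[1]^2$ with $\cF_1(M)$ equivariantly isomorphic to $\varpi^*F^{j*}\cV$.
\end{thm}

\begin{proof}
Take $\sigma$ from Proposition \ref{prop:sigma} with $N>2p^e$. Let $C=\bZ/p$. Let $Q=W_2(\bF_{p^2})\rtimes\bF_{p^2}^\times$, where the units act on the Witt vectors of length two by Teichm\"uller representatives. The group $Q$ maps onto the group of matrices $\left(\begin{smallmatrix}a&b\\0&1\end{smallmatrix}\right)$ over $\bF_{p^2}$, and this map kills all elements of order $p$. Put $\tau=\sigma\times C\times Q$.

The projections of $Z\times K\times C\times Q$ to $Z$ and to $C$ define linear functions $z,w\in B^\tau$. Choose a multiple $d$ of $p$ such that the elements of $B^\tau$ of weight $d$ have no common zero on $\bP Y$. Then $\cO(d)$ is an admissible line bundle, with the invariant section $f=zw^{d-1}$. Let $\cV=\cO\oplus\cO(-d)$, and compose its standard $\tau$-action with the action of $\tau$, through $Q$, by the automorphisms $\left(\begin{smallmatrix}a&bf\\0&1\end{smallmatrix}\right)$. The two actions commute, and $\cV$ is admissible.

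Suppose that $M$ realizes $\varpi^*F^{j*}\cV$, and put $q=p^j$. Let $H_0$ be a Sylow $p$-subgroup of $\sigma$, and restrict to $H=H_0\times C$. The group $Q$ acts on $M$ by $kH$-automorphisms, and the induced action on $\cF_1(M|_H)$ is by the matrices $\left(\begin{smallmatrix}a^q&b^qf^q\\0&1\end{smallmatrix}\right)$. Let $M'$ and $M''$ be the eigenspaces of $\bF_{p^2}^\times$ on $M$ for the characters $a^q$ and $1$. These $kH$-modules have stable constant Jordan type $[1]$, with $\cF_1(M')\simeq\cO$ and $\cF_1(M'')\simeq\cO(-dq)$.

Modules of this Jordan type are endotrivial \cite{CFP}. On an elementary abelian subgroup of rank two, each is stably $\Omega^ik$ by Dade's theorem \cite{D}, with $i$ even if $p$ is odd. On $\bP^1$ we have $\cF_1(\Omega^ik)=\cO(-pi/2)$ \cite[3.4, 3.5]{BP}, which determines $i$. Carlson and Th\'evenaz \cite{CT} proved that endotrivial modules for a $p$-group which is not cyclic, quaternion, or semi-dihedral are detected on these subgroups. This applies to $H$, whose center is not cyclic. Hence $M'\simeq k$ and $M''\simeq\Omega^{2dq/p}k$ in the stable category.

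The component $M''\to M'$ of the action of $1\in W_2(\bF_{p^2})$ is thus a class $\xi\in H^{2dq/p}(H,k)$, and it induces $f^q$ on $\cF_1$. Put $E=Z\times C$. The map $\rho_E$ takes the tautological class in $H^{2dq/p}(H,M'')$ to a nowhere vanishing section of $\cF_1(M'')$, and the units on $U_E$ are constant. By naturality, $\rho_E(\xi)$ is a non-zero multiple of $z^qw^{q(d-1)}$.

The class $\xi^p$ lies in $H^\bu(H_0,k)\otimes H^\bu(C,k)$. Its K\"unneth component of bidegree $(2q,2q(d-1))$ gives a class in $H^{2q}(H_0,k)$ with non-zero restriction to $Z$. As $Z$ is central in $\sigma$, the transfer to $\sigma$ multiplies this restriction by $[\sigma:H_0]$, which is prime to $p$. This contradicts Proposition \ref{prop:sigma}(2).
\end{proof}

The next example shows that Frobenius cannot be omitted from Theorem \ref{thm:descent}. The group theoretic identity it uses is the Mermin--Peres square \cite{Mer}.

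\begin{ex}
Let $p=2$ and $\tau=2^{1+4}_+$, with center $\langle z\rangle$. This group is generated by involutions $a,a',b,b'$ such that $[a,a']=[b,b']=z$ and $a,a'$ commute with $b,b'$. For the augmentation ideal $\Omega k\subset k\tau$, the element $\Theta$ is a nowhere vanishing section of $\cF_1(\Omega k)(1)$. So $\cF_1(\Omega k)\simeq\cO_\bU(-1)$.

Suppose that this line bundle came from $\bP Y$. Then for some homogeneous $f\in B$ not vanishing at the point $x=z-1$, the ring $A[1/f]$ would contain a unit $h$ of weight $1$. For $E\ni z$, the restriction of $h$ to $X_E$ is a unit in a polynomial ring over $k[Y_E][1/f]$, so it lies in $k[Y_E][1/f]$. The function $\ell(g)=(\partial h/\partial t_g)(x)$ is therefore additive on commuting involutions. Euler's identity gives $\ell(z)=h(x)\ne0$. But $ab$ commutes with $a'b'$, $ab'$ commutes with $a'b$, and $(ab')(a'b)=z\,(ab)(a'b')$. Additivity forces $\ell(z)=0$, a contradiction.

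Taking determinants, we see that $\varpi^*:K_0(\bP Y)\to K_0(\bU)$ is not surjective for this group. Thus \cite[5.5]{F} does not hold as stated; we have not used it.
\end{ex}

Finally we take $\tau=E$. A basis of $E$ determines a linear section of $J_E\to J_E/J_E^2$, and so a section of $\varpi$. Question 4.5 of \cite{F} asks whether the pull-backs of the kernel, cokernel, and image bundles along this section are independent of the basis. Question 4.6 asks whether the pull-back along one section determines the kernel bundle on $\bU$.

\begin{prop}
For every $p$, both questions have a negative answer for the bundles $\ker\Theta$ of modules of constant Jordan type over $E=(\bZ/p)^5$.
\end{prop}

\begin{proof}
Let $g_1,\ldots,g_5$ be a basis, put $x_i=g_i-1$, and let
$$M=(kE/J_E^3)^{\oplus3}/kE\cdot v,\qquad v=(x_1+x_3,\ x_4,\ x_5).$$
Let $u\in J_E\setminus J_E^2$ and let $j\in\{1,2\}$ with $j<p$. The isomorphism class of the local algebra $R=kE/(u^j,J_E^3)$, with radical $\mathfrak m$, does not depend on $u$. Multiplication by an element of $\mathfrak m\setminus\mathfrak m^2$ gives a map $\mathfrak m/\mathfrak m^2\to\mathfrak m^2$ whose kernel is at most a line. The entries of $v$ span at least a plane in $\mathfrak m/\mathfrak m^2$. So $Rv\simeq R/\mathfrak m^2$, and $\dim M/u^jM$ is independent of $u$. Since $J_E^3M=0$, the module $M$ has constant Jordan type. So does its linear dual $N$, with the transposed action.

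Let $s_1$ and $s_2$ be the sections given by the bases $g_1,g_2,\ldots,g_5$ and $g_1g_2,g_2,\ldots,g_5$. Let $W\subset J_E/J_E^2$ be spanned by the entries of $v$. The space of sections of $s_i^*\ker\Theta_N$ over the plane $\bP(W)$ is dual to $M/s_i(W)M$. Now $s_1(W)$ is spanned by the entries of $v$, while $s_2(W)$ is spanned by $x_1+x_3+x_1x_2$, $x_4$, $x_5$. With $R'=k[x_1,x_2]/(x_1^p,x_2^p,(x_1,x_2)^3)$, we find
$$M/s_1(W)M\simeq R'^{\,3},\qquad M/s_2(W)M\simeq R'^{\,3}/k\cdot(x_1x_2,0,0).$$
The dimensions differ, so $s_1^*\ker\Theta_N\not\simeq s_2^*\ker\Theta_N$.

For the second question, let $N_1=N\oplus k^{\dim N}$. Let $N_2$ be the vector space $N\oplus N$ with the action $x_i(y,y')=(0,x_iy)$. Both modules have constant Jordan type, and their kernel bundles have isomorphic pull-backs along $s_1$. The kernel bundle of $N_2$ comes from $\bP Y$, since $J_E^2N_2=0$. That of $N_1$ does not, since its pull-backs along $s_1$ and $s_2$ are not isomorphic.
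\end{proof}

\end{document}
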